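# Low-Noise Capacity of Multiuser Optical Fiber Channels and the Nonlinear Shannon Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $K$-user interference channel is studied for wavelength-division multiplexing (WDM) over a fiber link with lumped amplification. Signals are sent in periodic frames of fixed duration and propagate according to the full nonlinear Schrödinger (NLS) equation. Treating interference as noise at the best launch power achieves $\frac23\log(1/N)-O(1)$ nats/s/Hz, where $N$ is the amplifier noise variance. This rate is known as the nonlinear Shannon limit. It is shown to be a capacity limit when there are many users and the noise is low. For every average power up to a threshold that does not depend on $N$, the low-noise pre-log of the sum capacity per user lies between $2/3$ and $2/3+3K^{-1/4}$. The outer bound applies to all codes and decoders, and to all but a discrete set of dispersion coefficients of either sign. It is also shown that, at any finite peak power, two or more users cannot all achieve the low-noise pre-log 1.

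**Index Terms:** Optical fiber, wavelength-division multiplexing, four-wave mixing, interference channel, outer bound, nonlinear Shannon limit.

## I. Introduction

An optical network shares a fiber by giving each transmitter-receiver pair its own frequency slot. The Kerr effect couples the slots, and the resulting interference grows as the cube of the launch power $P$. A receiver that treats this interference as noise achieves roughly

$$\log\frac{P}{N+cP^3}.\tag{1}$$

This expression peaks at $P\propto N^{1/3}$, where it equals $\frac23\log(1/N)+O(1)$. The peak is called the nonlinear Shannon limit. However, (1) describes only one scheme. The interference is a deterministic function of codewords that a designer is free to choose, so it might be shaped, aligned or decoded. Whether the peak limits capacity is a long-standing question [6].

### A. Capacity Estimates

Splett et al. [2], Mitra and Stark [3] and Essiambre et al. [4] obtain achievable rates that peak at a finite power. The Gaussian noise model [5] gives a widely used version of (1). Secondini and Forestieri [6] stress that such rates are lower bounds and that no true nonlinear Shannon limit has been demonstrated. Agrell and Karlsson [7] show, for a simplified model, that the rate of one user depends strongly on how the other users are assumed to behave.

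Taghavi et al. [8] allow the receivers to cooperate and find no capacity loss to first order in the nonlinearity. Ghozlan and Kramer [1] keep the receivers separate and treat WDM as an interference channel. Their models include self- and cross-phase modulation (SPM, XPM), but omit four-wave mixing (FWM) and dispersion within a band. They introduce interference focusing, with which all users achieve the high-power pre-log 1. They ask whether a low-noise pre-log of 1 is also possible.

Few outer bounds are known. Kramer, Yousefi and Kschischang [9] prove the bound $\log(1+\mathrm{SNR})$ for a discretized single-user NLS channel. Sefidgaran and Yousefi [10] prove a lower bound with high-power pre-log $1/2$ for a sampled single-user model with periodic frames. The closest converses to ours are those of Ramachandran et al. [11] and Ramachandran [12] for first-order XPM models. They give each receiver the codewords of all other users. All of these outer bounds have low-noise pre-log 1. To our knowledge, no smaller pre-log has been proved for the WDM interference channel governed by the NLS equation.

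### B. Contributions and Organization

We prove that the factor $2/3$ is the correct low-noise pre-log as the number of users grows. Two features of the result are as follows.

- The NLS equation is not truncated. All orders of SPM, XPM and FWM are present, together with dispersion, loss and signal-noise interaction.
- Nothing is assumed about the structure of the codes. They may use pilots, lattices, rings, power control or rate splitting, over any number of frames.

The idea is that reliable codes necessarily create interference. A codebook with pre-log $r$ is as spread out as a continuous distribution of variance $N^{1-r}$. FWM with two independent codebooks of this kind perturbs a third signal with relative power at least $N^{2(1-r)}$. This suggests $r\le 2(1-r)$, i.e., $r\le2/3$.

Our proof uses three known tools. The first is the bilinear bound behind the two-source extractor of Chor and Goldreich [13]. The second is Hörmander's estimate for oscillatory integral operators [14], which replaces the orthogonality used in [13]. The third is a choice of scale in the spirit of the density-restoring partitions of Göös, Pitassi and Watson [15].

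Sec. II describes the model. Sec. III states the results and proves the inner bound. Sec. IV proves the outer bounds. Sec. V discusses their scope and Sec. VI concludes.

### C. Notation

Logarithms are natural and $|\cdot|$ is the Euclidean norm of a vector. We identify $\mathbb C^n$ with $\mathbb R^{2n}$ and write $\hat\mu(\xi)=\int e^{i\,\mathrm{Re}\langle\xi,y\rangle}\mu(dy)$. Bold letters denote sequences of frames. The letter $c$ denotes positive constants that may change from line to line. They may depend on the link, the frame and $K$, but not on $P$, $N$, the code or its length, unless stated otherwise.

## II. Fiber Models

### A. Continuous-Time Model

The link has $S\ge1$ spans of length $L_s$ and total length $L=SL_s$. Within a span, the field normalized by the loss profile satisfies

$$\frac{\partial A}{\partial z}+i\frac{\beta_2}{2}\frac{\partial^2A}{\partial\tau^2}=i\gamma\,g(z)|A|^2A\tag{2}$$

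where $\tau$ is retarded time, $\gamma>0$, $g(z)=e^{-\alpha(z\bmod L_s)}$ and $\alpha\ge0$. A frame is a $T$-periodic solution of (2). User $j\in\{1,\dots,K\}$ owns the $n$ tones $I_j=\{(j-1)n+1,\dots,jn\}$, and the launched field is

$$A(0,\tau)=\sum_{f=1}^{Kn}x(f)\,e^{2\pi if\tau/T}.$$

After every span, an amplifier adds independent circularly-symmetric Gaussian noise of variance $N$ to each of these $Kn$ tones. The field is not filtered along the link. Receiver $k$ observes the Fourier coefficients of the output on $I_k$ and removes the known linear dispersion phase.

### B. Discrete-Time Model

Let $x_j\in\mathbb C^n$ be the input of user $j$ and let $x=(x_1,\dots,x_K)$. Let $F=(F_1,\dots,F_K)$ be the noiseless input-output map. Receiver $k$ observes

$$Y_k=F_k(x)+V_k+Z_k\tag{3}$$

where $Z_k$ is the noise of the last amplifier. The term $V_k$ is the effect of the vector $Z'$ of all earlier amplifier noise. It depends on $x$ and $Z'$ only. Different frames have independent noise. Define

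$$\kappa(q)=\int_0^Lg(z)\,e^{-i\beta_2(2\pi/T)^2qz}\,dz .$$

The following lemma is proved in Appendix A.

**Lemma 1.** *The map $F$ is real-analytic, and its component at tone $f$ is*

$$x(f)+i\gamma\!\!\sum_{f_1-f_2+f_3=f}\!\!\kappa\big((f_1-f_2)(f_3-f_2)\big)\,x(f_1)\,x(f_2)^*\,x(f_3)+O(|x|^5).\tag{4}$$

*We have $\mathbb E|Y_k|^2\le|x|^2+SKnN$. For $x$ in a fixed bounded set, $|V_k|\le c|Z'|$.*

For the main result we assume that no FWM product vanishes exactly, i.e.,

$$\kappa(q)\ne0\quad\text{for all integers }|q|\le(Kn)^2.\tag{5}$$

This always holds for a single span with $\alpha>0$. For any link, $\kappa(q)$ is entire in $\beta_2$ and positive at $\beta_2=0$, so (5) fails only on a discrete set of $\beta_2$.

## III. Low-Noise Capacity

### A. Main Results

A code spans $\ell$ frames. User $j$ maps a uniform message $W_j\in\{1,\dots,M_j\}$ to a codeword $\mathbf x_j(W_j)=(x_j[1],\dots,x_j[\ell])$, subject to

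$$\frac1\ell\sum_{t=1}^\ell\mathbb E|X_j[t]|^2\le nP.\tag{6}$$

The messages are independent, and receiver $k$ decodes $W_k$ from $\mathbf Y_k$ alone. The rate $R_j=(\log M_j)/(\ell n)$ is in nats per tone, i.e., nats/s/Hz. Rates are achievable if the average error probability can be made to vanish as $\ell\to\infty$.

**Definition 2.** $C(P,N)$ is the supremum of $\frac1K\sum_jR_j$ over achievable rates, and $C_{\rm sym}(P,N)$ is the supremum of the achievable common rates. Their *low-noise pre-logs* are the upper limits of their ratios to $\log(1/N)$ as $N\to0$ with $P$ fixed.

**Theorem 3 (Many Users).** *Suppose (5) holds. There are constants $P_0,N_0,c>0$ such that, for $N\le N_0$ and $N\le P\le P_0$,*

$$C(P,N)\ge\min\Big\{\log\frac PN,\ \frac23\log\frac1N\Big\}-c,\tag{7}$$

$$C(P,N)\le\min\Big\{\log\frac PN+c,\ \Big(\frac23+\frac{3}{K^{1/4}}\Big)\log\frac1N+c\log\log\frac1N\Big\}.\tag{8}$$

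The power may be fixed or may shrink with $N$. Thus the peak of (1) gives the capacity to leading order when $K$ is large. The next two theorems address smaller systems.

**Theorem 4 (Ten or More Users).** *Suppose (5) holds and $P\le P_0$. The low-noise pre-log of $C_{\rm sym}$ is at most $9/10+cP$ if $K\ge10$, and at most $7/9+cP$ if $K\ge100$.*

**Theorem 5 (Two or More Users).** *Let $K\ge2$, let $P$ be any finite power, and replace (6) by $|x_j[t]|^2\le nP$ for every frame. Then the low-noise pre-log of $C$ is strictly less than 1. Condition (5) is not needed.*

### B. Inner Bound: Treating Interference as Noise

Let the $X_j$ be independent and uniform on the ball of radius $\varrho$, where $\varrho^2=\min\{P,N^{1/3}\}$. Lemma 1 gives $\mathbb E|Y_k-X_k|^2\le c(\varrho^6+N)\le cN$. Hence

$$I(X_k;Y_k)\ge h(X_k)-h(Y_k-X_k)\ge n\log(\varrho^2/N)-c .$$

Random coding achieves $R_k=I(X_k;Y_k)/n$ for all $k$ simultaneously, which proves (7).

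## IV. Outer Bound

Fano's inequality, the bound $h(Y_k|X)\ge h(Z_k)$ and Lemma 1 give $R_k\le\log(K(P+SN)/N)$. This proves the first bound in (8).

For the second bound, Sec. IV-A discretizes the codewords and Sec. IV-B estimates the effect of FWM. Sec. IV-C limits the number of nearby codewords that a receiver can distinguish. Sec. IV-D chooses the scale on which to apply this limit. Secs. IV-E and IV-F prove Theorems 4 and 5.

### A. Cells and Crowding

Fix a code with error probability at most $1/4$. Let $\nu$ be the power of two with $\nu^2\le N<4\nu^2$, and define

$$\Lambda=\log(1/\nu^2),\qquad \Omega=\ell n\Lambda,\qquad r_j=(\log M_j)/\Omega .$$

Let $\rho\in(0,1/2)$ be the constant of Lemma 8 below. We take $P_0\le1$, and we take $N_0$ small enough that $\Lambda$ is large and $\sqrt{2n}\,\nu\le\rho$.

Call frame $t$ of a codeword *loud* if $|x_j[t]|>\rho$. Let $\bar{\mathbf x}_j$ be the codeword with its loud frames set to zero. Call a message tuple *regular* if each of its codewords has energy at most $10K\ell nP$. By Markov's inequality, this has probability at least $9/10$. For a regular tuple, at most $\epsilon\ell$ frames are loud for some user, where $\epsilon=10K^2nP/\rho^2$. Define

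$$\eta=\epsilon+\frac{\log\Lambda}{n\Lambda},\qquad\text{so that}\qquad e^{\eta\Omega}=e^{\epsilon\Omega}\Lambda^\ell .$$

We write $U\lesssim V$ if $U\le e^{c\eta\Omega}V$. In particular, this notation absorbs factors $c^\ell$.

By Lemma 1, there is a ball $\mathcal Y=\{|\mathbf y|^2\le c\ell\}$ that contains all the $\mathbf Y_k$ with probability at least $9/10$. Its volume is at most $c^\ell$. Let $\mathcal D_k(w)\subset\mathcal Y$ be the part of the decoding set of message $w$ that lies in $\mathcal Y$. For each $k$, these sets are disjoint.

A *profile* is a vector $\mathbf s\in\{1,\frac12,\dots,\nu\}^\ell$. The number of profiles is $\lesssim1$. The *depth* of $\mathbf s$ is

$$d(\mathbf s)=\frac1{\ell\Lambda}\sum_t\log(1/s_t^2)\in[0,1].$$

An *$\mathbf s$-cell* is a product over $t$ of dyadic subcubes of $[-\frac12,\frac12)^{2n}$ with side $s_t$. For a group of users, it is a product of such cells. A message *lies in* a cell if its $\bar{\mathbf x}_j$ does. The profile $(1,\dots,1)$ has one cell. The profile $(\nu,\dots,\nu)$ has $e^\Omega$ cells per user, which we call the *finest* cells.

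**Lemma 6.** *There is a fixed Schwartz probability density $\phi$ on $\mathbb C^n$, with $\hat\phi$ supported in the unit ball, and a probability measure $\zeta$ on $\mathbb C^{n\ell}$, with the following property. Let $\phi_\nu(\mathbf y)=\prod_t\nu^{-2n}\phi(y[t]/\nu)$. For every regular tuple, every $\tilde{\mathbf x}$ in the same finest cell as $\bar{\mathbf x}$, and every $\mathbf y\in\mathcal Y$, the density of $\mathbf Y_k$ satisfies*

$$p(\mathbf y|\mathbf x)\le c^\ell e^{\epsilon\Omega}\,(\zeta*\phi_\nu)\big(\mathbf y-F_k(\tilde{\mathbf x})\big)\tag{9}$$

*where $F_k$ acts frame by frame.*

The proof is in Appendix B. Call a message *crowded* if its finest cell contains more than $e^{\eta\Omega}$ messages of the same user. Let $\mathcal S$ be the event that the tuple is regular, no message is crowded, and $\mathbf Y_k\in\mathcal D_k(W_k)$ for all $k$.

**Lemma 7.** *We have $\Pr[\mathcal S]\ge1/4$ and $r_j\le1+c\eta$ for all $j$.*

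**Proof.** Fix the messages of all users except $j$, and fix a crowded finest cell of user $j$. The right side of (9) can be taken to be the same for all messages in this cell. Since their decoding sets are disjoint, their probabilities of regular and correct decoding sum to at most $c^\ell e^{\epsilon\Omega}$. The average over the cell is therefore at most $(c/\Lambda)^\ell\le1/(4K)$. It follows that

$$\Pr[\mathcal S]\ge1-\tfrac1{10}-\tfrac1{10}-\tfrac14-\tfrac14\ge\tfrac14 .$$

A user has at most $e^{(1+\eta)\Omega}$ uncrowded messages, so $M_j\le4e^{(1+\eta)\Omega}$. ∎

### B. Four-Wave Mixing

Choose integers $b\ge2$, $m\ge1$ and $p$ with $m+2b\le p\le K-m-2b$. Define a cluster $\mathcal K$ of users and one group on each side of it:

$$\begin{aligned}\mathcal C&=\{p-m-2b+1,\dots,p\},\\ \mathcal K&=\{p+1,\dots,p+b\},\\ \mathcal A&=\{p+2b+1,\dots,p+2b+m\}.\end{aligned}$$

For a receiver $k\in\mathcal K$, let $\mathcal B=\mathcal K\setminus\{k\}$.

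Consider one frame. Write $u\in\mathbb C^{mn}$ and $v\in\mathbb C^{(m+2b)n}$ for the inputs of $\mathcal A$ and $\mathcal C$. Take two inputs $x_{\mathcal B},x'_{\mathcal B}$ of $\mathcal B$, and fix the inputs of all remaining users. For $\xi\in\mathbb C^n$, define

$$\Psi(u,v)=\mathrm{Re}\big\langle\xi,\ F_k(u,v,x_{\mathcal B})-F_k(u,v,x'_{\mathcal B})\big\rangle,\qquad\Delta=x_{\mathcal B}-x'_{\mathcal B}.$$

**Lemma 8.** *There is a $\rho\in(0,1/2)$ with the following property. Restrict the input of every user to norm at most $2\rho$. Then the integral operator with kernel $e^{i\Psi(u,v)}$ has $L^2$ operator norm at most $c\,(1+|\xi||\Delta|)^{-mn}$.*

**Proof.** Let $\omega=|\xi||\Delta|$. The case $\omega=0$ is trivial, so suppose $\omega>0$.

A cubic term of (4) contributes to the mixed derivative $\partial_u\partial_v\Psi$ only if it has one factor from each of $\mathcal A$, $\mathcal B$ and $\mathcal C$. Tones of $\mathcal A$ and $\mathcal C$ are more than $2bn$ apart, while tones of $\mathcal K$ are less than $bn$ apart. Hence such a product falls in $I_k$ only if its conjugated factor belongs to $\mathcal B$. These terms contribute $\mathrm{Re}\sum_{f_3}v(f_3)(Gu)(f_3)$ to $\Psi$, where

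$$(Gu)(f_3)=2i\gamma\sum_{f+f_2-f_1=f_3}\kappa\big((f_1-f_2)(f_3-f_2)\big)\,\xi(f)^*\,\Delta(f_2)^*\,u(f_1).$$

Here $f\in I_k$, and $f_1,f_2,f_3$ are tones of $\mathcal A,\mathcal B,\mathcal C$, respectively.

Suppose $u\ne0$. Take the largest $f$ with $\xi(f)\neq0$, the largest $f_2$ with $\Delta(f_2)\ne0$, and the smallest $f_1$ with $u(f_1)\ne0$. Then

$$(p-m-2b)n<f+f_2-f_1<pn$$

so $f_3=f+f_2-f_1$ is a tone of $\mathcal C$. Only this triple contributes to $(Gu)(f_3)$, and its contribution is nonzero by (5). By homogeneity and compactness of the unit spheres, there is a constant $c_0>0$ with

$$|Gu|\ge c_0\,\omega\,|u|\quad\text{for all }\xi,\Delta,u.$$

The remainder in (4) has third derivatives of size $O(|x|^2)$. If each user's input has norm at most $3\rho$, it therefore contributes at most $c\rho^2\omega$ to $\partial_u\partial_v\Psi$. Choose $\rho$ so that $c\rho^2\le c_0/2$ for all of the finitely many choices of $b,m,p,k$. For $u\ne u'$, the function

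$$v\mapsto\frac{\Psi(u,v)-\Psi(u',v)}{\omega\,|u-u'|}$$

then has a gradient of norm at least $c_0/2$. Its derivatives of each order are uniformly bounded, since $F$ is smooth.

Let $\chi_0(v)\ge0$ be a smooth cutoff that is 1 when all users of $\mathcal C$ have norm at most $2\rho$, and 0 when one has norm above $3\rho$. Repeated integration by parts in $v$ [16, Thm. 7.7.1] gives

$$\Big|\int e^{i[\Psi(u,v)-\Psi(u',v)]}\chi_0(v)\,dv\Big|\le c\,(1+\omega|u-u'|)^{-2mn-1}.$$

The integral of the right side over the bounded set of $u'\in\mathbb R^{2mn}$ is at most $c(1+\omega)^{-2mn}$. By Schur's test, this bounds the squared operator norm. ∎

### C. Decoding Within a Cell

Define the rate deficit of the two outer groups as

$$D=\frac1m\sum_{j\in\mathcal A\cup\mathcal C}(1-r_j).$$

Fix $k\in\mathcal K$ and a profile $\mathbf s$. For profiles $\mathbf s'\le\mathbf s$ (componentwise), write $\delta(\mathbf s')=d(\mathbf s')-d(\mathbf s)$.

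**Lemma 9.** *Fix $\theta>0$. Let $\mathcal W$ be a set of at least $e^{\Omega r}$ messages of user $k$ that lie in one $\mathbf s$-cell. Let $Q$ be a measure of total mass at most 1 on the message tuples of $\mathcal B$, supported in one $\mathbf s$-cell. Suppose that, for some $a$ and all $\mathbf s'\le\mathbf s$,*

$$Q(\text{any }\mathbf s'\text{-cell})\lesssim e^{\Omega[a-\theta\delta(\mathbf s')]}.\tag{10}$$

*Define*

$$\lambda=\min\{\theta,m/2\},\qquad r^*=\frac{1+\lambda(D+a/\theta)}{1+\lambda}.\tag{11}$$

*Then*

$$\mathsf P:=\frac1{|\mathcal W|}\sum_{w\in\mathcal W}\sum_{w_{\mathcal B}}Q(w_{\mathcal B})\Pr[\mathcal S\,|\,W_k=w,W_{\mathcal B}=w_{\mathcal B}]\ \lesssim\ e^{-\Omega(r-r^*)/2}.$$

**Proof.** We may assume $r\ge r^*$. We may also fix the messages of all users outside $\mathcal K\cup\mathcal A\cup\mathcal C$.

*1) Smoothing.* For $j\in\mathcal A\cup\mathcal C$, spread the probability $1/M_j$ of each uncrowded message uniformly over its finest cell. This gives a function $p_j\ge0$ with

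$$\int p_j\le1,\qquad p_j\lesssim e^{\Omega(1-r_j)}.\tag{12}$$

Let $p_{\mathcal A}$ and $p_{\mathcal C}$ be the products of the $p_j$ over the two groups. By (12),

$$\|p_{\mathcal A}\|_2\,\|p_{\mathcal C}\|_2\lesssim e^{m\Omega D/2}.\tag{13}$$

Let $\mu_w$ be the image of $Q\otimes p_{\mathcal A}\otimes p_{\mathcal C}$ under $F_k$ when $W_k=w$. Here the users outside $\mathcal A\cup\mathcal C$ send their modified codewords $\bar{\mathbf x}_j$. Averaging (9) over the finest cells gives

$$\mathsf P\lesssim\frac1{|\mathcal W|}\sum_{w\in\mathcal W}\int_{\mathcal D_k(w)}\mu_w*\zeta*\phi_\nu .\tag{14}$$

*2) Decomposition by scale.* Let $0\le\chi\le1$ be smooth, with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. In frame $t$, for dyadic $\sigma\in[\nu,s_t]$, define $\psi_{t,\sigma}$ by

$$\hat\psi_{t,\sigma}(\xi)=\begin{cases}\hat\phi(\nu\xi)\,\chi(\sigma\xi),&\sigma=s_t\\ \hat\phi(\nu\xi)\,[\chi(\sigma\xi)-\chi(2\sigma\xi)],&\sigma<s_t.\end{cases}$$

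For a profile $\boldsymbol\sigma\le\mathbf s$, let $\psi_{\boldsymbol\sigma}$ be the tensor product of the $\psi_{t,\sigma_t}$. The sums over $\sigma$ telescope, so $\phi_\nu=\sum_{\boldsymbol\sigma\le\mathbf s}\psi_{\boldsymbol\sigma}$. The number of terms is $\lesssim1$. It thus suffices to bound (14) with the integrand replaced by $|g_w|$, where $g_w=\mu_w*\zeta*\psi_{\boldsymbol\sigma}$.

*3) Coarse terms.* Suppose $\delta(\boldsymbol\sigma)\le r^*$. The functions $\xi\mapsto\hat\psi_{t,\sigma}(\xi/\sigma)$ are supported in $|\xi|\le2$ and have uniformly bounded derivatives of each order. Hence $|\psi_{t,\sigma}(y)|\le c\,\sigma^{-2n}(1+|y|/\sigma)^{-2n-1}$. Since $\sigma_t\le s_t$, we obtain

$$|\psi_{\boldsymbol\sigma}|\lesssim e^{\Omega\delta(\boldsymbol\sigma)}h_{\mathbf s},\qquad h_{\mathbf s}(\mathbf y)=\prod_ts_t^{-2n}\big(1+|y[t]|/s_t\big)^{-2n-1}.$$

Fix $w_0\in\mathcal W$. Replacing $w$ by $w_0$ moves $F_k$ by at most $cs_t$ in frame $t$, and such a shift changes $h_{\mathbf s}$ by a factor of at most $c^\ell$. Therefore

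$$|g_w|\lesssim e^{\Omega r^*}\,\mu_{w_0}*\zeta*h_{\mathbf s}.$$

The last convolution does not depend on $w$ and has integral at most $c^\ell$. Since the decoding sets are disjoint, the contribution to (14) is $\lesssim e^{-\Omega(r-r^*)}$.

*4) Fine terms.* Suppose $\delta(\boldsymbol\sigma)>r^*$ and let $\boldsymbol\xi$ be in the support of $\hat\psi_{\boldsymbol\sigma}$. The Cauchy-Schwarz inequality over the inputs of $\mathcal A\cup\mathcal C$ gives

$$|\hat\mu_w(\boldsymbol\xi)|^2\le\sum_{w_{\mathcal B},w'_{\mathcal B}}Q(w_{\mathcal B})Q(w'_{\mathcal B})\,\Big|\iint p_{\mathcal A}(\mathbf u)\,p_{\mathcal C}(\mathbf v)\,e^{i\sum_t\Psi_t(u[t],v[t])}\,d\mathbf u\,d\mathbf v\Big|\tag{15}$$

where $\Psi_t$ is the phase of Lemma 8 in frame $t$, with parameters $\xi[t]$ and $\Delta[t]$.

Assign a profile $\mathbf s'\le\mathbf s$ to each pair $(w_{\mathcal B},w'_{\mathcal B})$ as follows. Let $s'_t$ be the smallest element of $\{\nu,2\nu,\dots,1\}$ that bounds the magnitudes of all real coordinates of $\Delta[t]$. Given $w_{\mathcal B}$ and $\mathbf s'$, the tuple $w'_{\mathcal B}$ lies in one of at most $3^{2nb\ell}$ $\mathbf s'$-cells. By (10), the pairs with profile $\mathbf s'$ have total weight

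$$\lesssim\min\big\{1,\ e^{-\Omega\theta[\delta(\mathbf s')-a/\theta]}\big\}.\tag{16}$$

We next claim that

$$1+|\xi[t]|\,|\Delta[t]|\ge s'_t/(4\sigma_t).$$

If $s'_t\le\sigma_t$, this is clear. Otherwise $\sigma_t<s_t$ and $s'_t>\nu$, so $|\xi[t]|\ge1/(2\sigma_t)$ and $|\Delta[t]|\ge s'_t/2$.

The kernel in (15) is a product over frames, so the operator norms of Lemma 8 multiply. Their product is

$$\lesssim\prod_t(\sigma_t/s'_t)^{mn}=e^{-m\Omega[\delta(\boldsymbol\sigma)-\delta(\mathbf s')]/2}.$$

Together with (13) and the trivial bound 1, this shows that the double integral in (15) has magnitude

$$\lesssim\min\big\{1,\ e^{-(m/2)\Omega[\delta(\boldsymbol\sigma)-\delta(\mathbf s')-D]}\big\}.\tag{17}$$

For $\beta\ge\lambda$ and all real $y$, we have $\min\{1,e^{-\beta y}\}\le e^{-\lambda y}$. Apply this to (16) and (17), multiply, and sum over $\mathbf s'$. The term $\delta(\mathbf s')$ cancels, and we obtain

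$$|\hat\mu_w(\boldsymbol\xi)|^2\lesssim e^{-\Omega\lambda[\delta(\boldsymbol\sigma)-D-a/\theta]}\le e^{-\Omega\lambda[r^*-D-a/\theta]}=e^{-\Omega(1-r^*)}\tag{18}$$

where the equality follows from (11).

We have $|\hat\psi_{\boldsymbol\sigma}|\le1$, and its support has volume at most $c^\ell e^\Omega$. Hence Plancherel's theorem and (18) give $\|g_w\|_2^2\lesssim e^{\Omega r^*}$. Finally,

$$\begin{aligned}\frac1{|\mathcal W|}\sum_w\int_{\mathcal D_k(w)}|g_w|&\overset{(a)}{\le}\frac1{|\mathcal W|}\sum_w\mathrm{vol}(\mathcal D_k(w))^{1/2}\,\|g_w\|_2\\ &\overset{(b)}{\le}\Big(\frac{\mathrm{vol}(\mathcal Y)}{|\mathcal W|}\Big)^{1/2}\max_w\|g_w\|_2\ \lesssim\ e^{-\Omega(r-r^*)/2}\end{aligned}$$

where $(a)$ is the Cauchy-Schwarz inequality and $(b)$ follows from the same inequality and the disjointness of the decoding sets. ∎

### D. Many Users

Lemma 9 needs a scale on which user $k$ has many messages in one cell, while its neighbors do not concentrate on any finer scale. No such scale is known in advance, because a code may use different amplitudes in different frames and for different messages. We therefore choose a profile for each message tuple.

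**Lemma 10.** *If $m\ge\sqrt{8b}$, then*

$$\bar r:=\frac1b\sum_{k\in\mathcal K}r_k\ \le\ D+\sqrt{8/b}+c\eta .\tag{19}$$

**Proof.** Let $\theta=\sqrt{2b}$, so that $\lambda=\theta$. Given the messages of $\mathcal K$, let $q_j(\mathbf s)$ be the fraction of the messages of user $j$ that lie in the same $\mathbf s$-cell as $w_j$. Choose $\mathbf s$ to maximize

$$\sum_{j\in\mathcal K}\log q_j(\mathbf s)+\theta\,\Omega\,d(\mathbf s).$$

The profile $(1,\dots,1)$ gives the value 0 and $d(\mathbf s)\le1$, so $\sum_j\log q_j(\mathbf s)\ge-\theta\Omega$. Hence some $k\in\mathcal K$ satisfies

$$M_k\,q_k(\mathbf s)\ge e^{\Omega(\bar r-\theta/b)}.\tag{20}$$

For this $k$ and every $\mathbf s'\le\mathbf s$, maximality gives

$$\prod_{j\in\mathcal B}\frac{q_j(\mathbf s')}{q_j(\mathbf s)}\le\frac{q_k(\mathbf s)}{q_k(\mathbf s')}\,e^{-\theta\Omega\delta(\mathbf s')}\le M_k\,e^{-\theta\Omega\delta(\mathbf s')}.\tag{21}$$

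Call $w_{\mathcal B}$ *$\mathbf s$-spread* if the left side of (21) is at most the right side for all $\mathbf s'\le\mathbf s$. This property does not involve $w_k$. We have shown that, for every message tuple, there is a pair $(k,\mathbf s)$ for which (20) holds and $w_{\mathcal B}$ is $\mathbf s$-spread.

Now fix $(k,\mathbf s)$. Condition on the $\mathbf s$-cells of all users in $\mathcal K$, and suppose that the cell of user $k$ satisfies (20). The messages remain independent, and those of $\mathcal K$ are uniform in their cells. Let $\mathcal W$ be the set of messages in the cell of user $k$. Let $Q$ be the conditional law of $W_{\mathcal B}$, restricted without renormalization to the $\mathbf s$-spread tuples.

An $\mathbf s'$-cell with positive $Q$-mass contains an $\mathbf s$-spread tuple, so (21) bounds its mass. Since $M_k\lesssim e^\Omega$ by Lemma 7, condition (10) holds with $a=1$. Lemma 9 and a union bound over $(k,\mathbf s)$ give

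$$\tfrac14\le\Pr[\mathcal S]\lesssim e^{-\Omega(\bar r-\theta/b-r^*)/2},\qquad r^*=\frac{2+\theta D}{1+\theta}.$$

Thus $\bar r\le r^*+\theta/b+c\eta$. Lemma 7 implies $D\ge-c\eta$, so $r^*\le D+2/\theta+c\eta$. The lemma follows because $2/\theta+\theta/b=\sqrt{8/b}$. ∎

**Proof of (8).** If $K\le9^4$, then $2/3+3K^{-1/4}\ge1$ and the second bound in (8) follows from the first. So let $K>9^4$, and choose $b=\lceil K^{1/2}\rceil$ and $m=\lceil K^{3/4}\rceil$. Rewrite (19) as

$$1-\sqrt{8/b}-c\eta\le\frac1b\sum_{j\in\mathcal K}(1-r_j)+\frac1m\sum_{j\in\mathcal A\cup\mathcal C}(1-r_j).$$

Sum this over the $K-2m-4b+1$ admissible values of $p$. Each user occurs at most $b$ times in $\mathcal K$, at most $m$ times in $\mathcal A$, and at most $m+2b$ times in $\mathcal C$. Using $1-r_j\ge-c\eta$, we obtain

$$\begin{aligned}\frac1K\sum_{j=1}^K(1-r_j)&\ge\frac{\big(1-\frac{2m+4b}{K}\big)\big(1-\sqrt{8/b}\big)}{3+2b/m}-c\eta\\ &\ge\frac13\Big(1-\frac{2m}K-\frac{4b}K-\sqrt{\frac8b}-\frac{2b}{3m}\Big)-c\eta\\ &\ge\frac13-2K^{-1/4}-c\eta .\end{aligned}$$

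In the last step, the four subtracted terms are at most $2.01$, $0.46$, $2.83$ and $0.68$ times $K^{-1/4}$, respectively.

Choose $P_0$ so small that $c\epsilon\le K^{-1/4}$. Since $R_j=r_j\Lambda$ and $\Lambda\le\log(4/N)$, we obtain (8). This completes the proof of Theorem 3. ∎

### E. Ten or More Users

**Proof of Theorem 4.** Let $r_j=r$ for all $j$, and use the profile $\mathbf s=(1,\dots,1)$. Let $\mathcal W$ contain all messages of user $k$. Let $Q$ be the law of $W_{\mathcal B}$ restricted to uncrowded messages.

An $\mathbf s'$-cell of one user contains $e^{\Omega(1-d(\mathbf s'))}$ finest cells. Hence (10) holds with $\theta=b-1$ and $a=(b-1)(1-r)$. Also $D=(2+2b/m)(1-r)$. Lemmas 7 and 9 give $r\le r^*+c\eta$, which rearranges to

$$1-r\ge\frac1{4+1/\lambda+2b/m}-c\eta,\qquad\lambda=\min\{b-1,m/2\}.$$

This requires $K\ge2m+4b$. The choice $(b,m)=(2,1)$ gives $1/10$ for $K\ge10$, and $(b,m)=(5,40)$ gives $2/9$ for $K\ge100$. Finally, $\eta\to\epsilon=cP$ as $N\to0$. ∎

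### F. Two or More Users

**Proof of Theorem 5.** In this proof, constants may depend on $P$. Take $\rho=\sqrt{nP}$, and take the finest cells from the grid $\nu\mathbb Z^{2n}$. No frame is loud. The proofs of Lemmas 6 and 7 and of (12) do not need $\rho$ to be small. They apply with $\epsilon=0$ and with $\zeta$ the point mass at zero.

Let $x'$ denote the inputs of users $2,\dots,K$ in one frame. Integrals over inputs are restricted to norm at most $2\rho$ per user. Define

$$J(y|x_1)=\int\nu^{-2n}\phi\Big(\frac{y-F_1(x_1,x')}{\nu}\Big)\,dx' .$$

The analytic function $F_1(x_1,x')-F_1(x_1,x'')$ is not identically zero, because (4) contains XPM terms with coefficient $2i\gamma\kappa(0)\ne0$. By the Weierstrass preparation theorem, some negative power of its norm is integrable on compact sets. Let this power be $-2c_1$ with $0<c_1\le1$. Expanding the square and using the decay of $\phi$, we obtain

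$$\iint J^2\,dy\,dx_1\le c\,\nu^{-2n}\iiint\Big(\frac{\nu}{|F_1(x_1,x')-F_1(x_1,x'')|}\Big)^{2c_1}dx_1\,dx'\,dx''\le c\,\nu^{-2n+2c_1}.$$

Let $\mathcal E$ be the union, over the messages $w$ of user 1, of the sets (finest cell of $w$) $\times\,\mathcal D_1(w)$. These sets are disjoint, and $\mathrm{vol}(\mathcal E)\le c^\ell e^{-\Omega}$. Average (9) over the finest cells of all users, and apply (12) to users $2,\dots,K$. The Cauchy-Schwarz inequality then gives

$$\tfrac14\le\Pr[\mathcal S]\lesssim e^{\Omega\sum_j(1-r_j)}\int_{\mathcal E}\prod_tJ(y[t]\,|\,x_1[t])\lesssim e^{\Omega\sum_j(1-r_j)}\,\nu^{c_1\ell}.$$

Thus $\sum_j(1-r_j)\ge c_1/(2n)-c\eta$, and $\eta\to0$ as $N\to0$. ∎

## V. Discussion

Interference focusing [1] removes XPM because, in the models considered there, an interferer acts only through a phase determined by its intensity. The FWM term in Lemma 8 is bilinear in the signals of two independent groups. Lemma 9 shows that codebooks of high rate cannot confine this term to a small set. Inequality (19) states the resulting trade-off: up to small terms, the pre-log of a cluster is at most the sum of the pre-log deficits on its two sides.

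The loss is caused by separating the receivers. By (4), the map $F$ has a Lipschitz inverse near zero. A joint receiver can therefore estimate all inputs with mean squared error $O(N)$, and every user then achieves the low-noise pre-log 1. For many users, receiver cooperation thus increases the pre-log by a factor that approaches $3/2$. Guard bands do not avoid the outer bound when rates are normalized by the channel spacing, since the model allows tones to be left empty.

The results have three limitations.

- The noise tends to zero with the frame duration and $K$ fixed. Codes may span arbitrarily many frames, but $P_0$, $N_0$ and $c$ depend on the frame and on $K$. We do not prove a bound for a nonperiodic channel, where the frame duration would grow first.
- Theorem 3 covers powers up to $P_0$. This range extends far above the optimum $N^{1/3}$ as $N\to0$, but it does not include $P\to\infty$ at fixed noise.
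- For a fixed number of users, the exact pre-log remains open.

## VI. Conclusion

We studied WDM as an interference channel governed by the full NLS equation with periodic frames. We proved that, for powers up to a fixed threshold, the low-noise pre-log of the sum capacity per user tends to $2/3$ as the number of users grows. Treating interference as noise at a launch power proportional to $N^{1/3}$ achieves this value. In this regime, the nonlinear Shannon limit applies to all coding schemes.

## Appendix A: Propagation of a Frame

We prove Lemma 1. The periodic Sobolev space $H^1$ is an algebra on which the linear propagator is unitary. Picard iteration therefore gives a local solution of (2) that is real-analytic in the initial field, on an interval that depends only on its $H^1$ norm.

The norm $\|A\|_2$ is conserved within a span. Suppose $\beta_2\ne0$ and let

$$\mathcal H=\frac{\beta_2}2\|\partial_\tau A\|_2^2+\frac{\gamma g}2\|A\|_4^4 .$$

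Then $d\mathcal H/dz=\frac{\gamma g'}2\|A\|_4^4$. For bounded $\|A\|_2$, the Gagliardo-Nirenberg inequality gives $\|A\|_4^4\le c(1+\|\partial_\tau A\|_2)$. Grönwall's inequality now bounds the $H^1$ norm on each span. If $\beta_2=0$, the solution is the initial field times $\exp(i\gamma|A|^2\int g\,dz)$. In both cases the solution is global, and $Y_k-Z_k$ is real-analytic in $(x,Z')$.

The first Picard iterate gives the cubic term of (4), because

$$f_1^2-f_2^2+f_3^2-(f_1-f_2+f_3)^2=-2(f_1-f_2)(f_3-f_2).$$

There are no terms of even order, since $F(-x)=-F(x)$.

Each amplifier increases the mean energy of the Fourier coefficients by $KnN$, which gives the bound on $\mathbb E|Y_k|^2$. For $|Z'|\le1$, the bound $|V_k|\le c|Z'|$ follows from smoothness and the fact that $V_k=0$ at $Z'=0$. For $|Z'|>1$, conservation of energy gives $|V_k|\le2|x|+\sqrt S\,|Z'|\le c|Z'|$. ∎

## Appendix B: Bound on the Output Density

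We prove Lemma 6. First consider a frame that is not loud for any user. Let $y'=y-F_k(\tilde x)$ and $V'=V_k+F_k(x)-F_k(\tilde x)$. Lemma 1 gives $|V'|\le c(|Z'|+\nu)$. For $0<c_2\le1/2$, we have

$$|y'-V'|^2\ge c_2|y'|^2-2c_2|V'|^2 .$$

Choose $c_2$ so small that $\mathbb E\exp(2c_2|V'|^2/N)\le c$. Averaging the Gaussian density of $Z_k$ over $Z'$ gives

$$p(y|x)\le c\,\nu^{-2n}e^{-c_2|y'|^2/(4\nu^2)}.$$

Let $\phi$ be the normalized convolution of $e^{-c_2|y|^2/8}$ with $|\varphi|^2$, where $\varphi$ is a nonzero Schwartz function whose Fourier transform is supported in $|\xi|\le1/2$. Then $\hat\phi$ is supported in the unit ball and $\phi(y)\ge c^{-1}e^{-c_2|y|^2/4}$. Hence $p(y|x)\le c\,\nu^{-2n}\phi(y'/\nu)$.

In a loud frame, we use $p(y|x)\le\nu^{-2n}$. Let $\Gamma$ be the standard Gaussian measure on $\mathbb C^n$. Since $F_k(\tilde x)$ is bounded, the convolution of $\Gamma$ with $\nu^{-2n}\phi(\cdot/\nu)$, evaluated at $y'$, is at least $c^{-1}e^{-c|y|^2}$.

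Now multiply over the frames. The at most $\epsilon\ell$ loud frames contribute the factor $e^{\epsilon\Omega}$, and $\prod_te^{c|y[t]|^2}\le c^\ell$ on $\mathcal Y$. Let $\zeta$ be the $\ell$-fold product of the equal mixture of $\Gamma$ and the point mass at zero. This covers every set of loud frames at the cost of a factor $2^\ell$, and (9) follows. ∎
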